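\documentclass[12pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\begin{document}

\begin{center}
{\Large\bf Bounding exotic top decays by flavour counting\\[0.3cm] at the FCC-ee}\\[0.6cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Top pairs produced in $e^+e^-$ collisions can be used to constrain non-standard
top decays without specifying them. The best inclusive sensitivity quoted so far
for the FCC-$ee$, with an ideal detector, is a branching ratio of
$5\times10^{-3}$. We obtain stronger limits by recording only whether the numbers
of prompt $e$, $\mu$, $\tau$, charm and bottom particles in an event are even or
odd. These five parities do not depend on showering, hadronization or decay
kinematics, so the sensitivity can be derived analytically. For an ideal detector,
and including backgrounds, the expected 95\% C.L.\ limit is
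${\rm BR}^t_{\rm exo}\times D<9\times10^{-4}$, where $D$ is the total variation
distance between the flavour compositions of exotic and standard decays. We find
${\rm BR}^t_{\rm exo}<1.3\times10^{-3}$ for every channel of definite flavour
content, $5.3\times10^{-4}$ for $t\to bH^+\to b\tau\nu$, and $1.7\times10^{-4}$
for the sum of all decays without $b$ quarks. We also show that no analysis of
the same events can remove the factor $D$, or lower the constant by more than a
factor 1.8, unless it makes assumptions on the exotic kinematics.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The FCC-$ee$~\cite{FCC} is planned to deliver more than a million top pairs at
$\sqrt s=365$~GeV, all of which can be recorded without a trigger. It is
therefore a natural place to ask how often the top quark decays in a way that the
Standard Model (SM) does not foresee. A dedicated search answers this question for
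one final state at a time. An inclusive bound on the exotic branching ratio
$B\equiv{\rm BR}^t_{\rm exo}$ must instead hold for any masses, spins and
multiplicities of the decay products.

One such bound comes from the top width. A threshold scan is expected to measure
it with an experimental error of 11.5~MeV and a theoretical error of
25~MeV~\cite{Defranchis}, which probes $B\sim10^{-2}$. Corcella, Mele and
Sengupta~\cite{CMS} proposed instead to tag one standard top and examine the
system recoiling against it. Their examples of exotic decays are
$i)$~$t\to bH^+\to b\tau\nu$;
$ii)$~$t\to Z'c,\,Z'u$;
$iii)$~$t\to\chi\chi c,\,\chi\chi u$, with $\chi$ invisible;
$iv)$~$t\to$~jets without an intermediate $bW$ state.
In a simulation without detector effects, they found that the reconstructed top
mass misses $m_t$ by more than 50~GeV in 0.5\% of the SM six-jet events, and took
this fraction as the sensitivity to $B$. To our knowledge it is the best inclusive
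figure in the literature. They also suggested that $10^{-5}$ could be reached with
perfect resolution.

The identification of this fraction with a limit is an assumption, as
Ref.~\cite{CMS} points out. If $\eta_k$ is the probability of missing the mass
window in an event with $k$ exotic decays, the observed fraction is
\begin{equation}
\eta=\eta_0+2B\,(\eta_1-\eta_0)+{\cal O}(B^2).
\label{eq:eta}
\end{equation}
A limit requires a lower bound on $|\eta_1-\eta_0|$. Nothing guarantees one,
because an event with one exotic decay still contains a standard top for the
algorithm to find. Indeed, nearly all the charged-Higgs events simulated in
Ref.~\cite{CMS} lie inside the window.

In this paper we construct an observable whose response to an arbitrary exotic
decay can be bounded from below. It uses the flavour content of the whole event
and needs no top reconstruction. It builds on two earlier ideas. The Tevatron
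experiments used ratios of dilepton, single-lepton and $\tau$ yields to constrain
top decays without a $W$~\cite{Tevatron,D0}. Bar-Shalom and Wudka introduced the
parity of the number of $b$-jets as a null test of the SM~\cite{BW1}, and have
recently applied it to single-top production at the FCC-$ee$~\cite{BW2}. We
extend the parity to five flavours. This removes the neutral-current backgrounds
without any kinematic cut, so that no model-dependent acceptance appears. The
outcome is one inequality that applies to all exotic decays, together with a proof
that it is close to optimal.

Like Ref.~\cite{CMS}, we leave out detector effects. Our ideal detector need not
measure momenta or charges. It must however be hermetic and recognize leptons and
charm as well as bottom hadrons, so we also give a variant that uses only
$b$-tagging, electrons and muons. We assume that new physics does not alter the
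$W$ decays or the backgrounds. No simulation is used: all numbers follow from the
formulae and inputs given below.

Section~\ref{sec:events} describes the flavour content of $t\bar t$ events and of
the backgrounds. In Section~\ref{sec:method} we derive the limits, compare them
with the best that any method can achieve, and discuss the simpler variant.
Section~\ref{sec:con} contains our conclusions. Appendix~\ref{sec:BSM} works out
the charged-Higgs example.

\section{Flavour content of \texorpdfstring{$t\bar t$}{ttbar} events and
backgrounds at the FCC-\texorpdfstring{$ee$}{ee}}
\label{sec:events}

We call a particle \emph{prompt} if it does not come from the weak decay of a
hadron or a lepton. Let $n_e$, $n_\mu$, $n_\tau$ be the numbers of prompt charged
leptons, and $n_c$, $n_b$ the numbers of valence charm and bottom quarks in prompt
hadrons. Particles and antiparticles are counted alike. The \emph{signature} of a
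final state is
\begin{equation}
x=(n_e,\,n_\mu,\,n_\tau,\,n_c,\,n_b)\ \ {\rm mod}\ 2 ,
\end{equation}
and takes 32 values. Gluon, photon, $Z$ and Higgs couplings create and destroy
each flavour in pairs. Initial-state radiation, parton showers, hadronization and
colour reconnection therefore leave $x$ unchanged, and so does neutral-meson
mixing. The signature of a $t\bar t$ event is the sum, modulo 2, of the signatures
of the two decays. One never needs to know which top a particle came from.

A SM top decay has odd $n_b$, unless it involves $t\to Ws,Wd$ or $W\to cb,ub$.
With $\kappa=|V_{cb}|^2+|V_{ub}|^2\simeq1.7\times10^{-3}$, these have
probabilities $\kappa$ and $0.338\,\kappa$, which add up to
$\kappa'\simeq2.3\times10^{-3}$. The other decays have one of five
\emph{standard signatures}. We label them $i=e,\mu,\tau,c$ if $n_b$ and $n_i$ are
the only odd counts, and $i=u$ if only $n_b$ is odd. Their probabilities are the
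$W$ branching fractions, which we round to
\begin{equation}
p_e=p_\mu=p_\tau=0.108,\qquad p_u=p_c=0.338 .
\label{eq:p}
\end{equation}
We set $p_x=0$ for the other 27 signatures, and treat the effects of order
$\kappa$ separately.

The signature of a SM decay is independent of the rest of the event, in spite of
spin correlations. In the narrow-width approximation the decay enters the cross
section through its $2\times2$ spin density matrix. Integrate this matrix over
all final states with signature $i$. That set of states is invariant under
rotations in the top rest frame, so the integral commutes with rotations and is a
multiple of the identity. Selecting the signature $i$ thus multiplies the cross
section by $p_i$, whatever the production amplitude and the other decay may be.
The same argument applies to any $W$ boson. Radiative interference between
production and decay cancels in such inclusive rates, up to terms suppressed by
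the ratio of width to mass~\cite{FKM,MY}.

We keep three disjoint samples:
\begin{itemize}
\item[$O$:] $n_b$ is odd;
\item[$E$:] $n_b$ is even and non-zero, and one or two of the other counts are odd;
\item[$M$:] $n_b$ is even and non-zero, and three or four of the other counts are odd.
\end{itemize}
A process without charged currents has $x=0$ and enters none of them. This
disposes of $q\bar q$, $ZZ$ and two-photon fermion-pair production, and of $ZH$
unless the Higgs boson decays to $W$'s.

A top pair with standard signatures $i\neq j$ falls in $E$, while one with $i=j$
is discarded. The ten signatures of $E$ correspond one-to-one to the unordered
pairs $\{i,j\}$. For $N$ top pairs their SM populations are
\begin{equation}
\langle N_{ij}\rangle=2N\,p_i\,p_j\qquad(i\neq j).
\label{eq:law}
\end{equation}
The $tWb$ and non-resonant $WbWb$ backgrounds considered in Ref.~\cite{CMS} have
the same proportions $p_ip_j$. So do $WWZ$ and $ZH\to ZWW^*$ with $Z\to b\bar b$.
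Our method tests these proportions, so such processes do not have to be
subtracted.

For the yields we follow Ref.~\cite{Defranchis}, which uses 2.65~ab$^{-1}$ at
365~GeV, with cross sections of 0.5~pb for $WbWb$ (almost entirely $t\bar t$) and
10.7~pb for $WW$. This gives $N=1.3\times10^6$ and $N_{WW}=2.84\times10^7$. For
single-$W$ production, $e^+e^-\to e\nu W$, we adopt a round value of 3~pb. The
following backgrounds must be subtracted.
\begin{enumerate}
\item \emph{Gluon splitting to $b\bar b$ in a hadronic $W$ decay}, which feeds
$E$. We take the probability $2.5\times10^{-3}$ measured in hadronic $Z$
decays~\cite{LEP}. There are then $N_1=9.6\times10^4$ events from $WW$ and
$N_2=1.3\times10^4$ from $e\nu W$. In both cases one member of the pair $\{i,j\}$
is $u$ or $c$ with equal probability. The other is distributed according to $p$
for $WW$, and is $e$ for $e\nu W$. The splitting rate can be measured with several
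$10^5$ events in the runs below the $t\bar t$ threshold. We assume a relative
error $\delta=1\%$ on each of $N_1$ and $N_2$.

\item \emph{CKM-suppressed decays}, which feed $O$. Top pairs give
$2N\kappa'=5.9\times10^3$ events, $WW$ gives $3.3\times10^4$ and $e\nu W$ gives
$4.6\times10^3$, for a total of $N_O=4.3\times10^4$. All three are proportional
to $\kappa$. Ref.~\cite{MST} projects an error of 0.14--0.16\% on $|V_{cb}|$ from
$W$ decays when tagging systematics are at most 0.1\%, and we assign 0.4\% to
$N_O$. Including Poisson fluctuations, the variance is
$\sigma_O^2=7.3\times10^4$.

\item \emph{Events with more than two $W$ bosons}, which are the only SM source
of $M$. An example is $WWH\to4W$, with a cross section of order 1~fb or less,
which must in addition radiate a $b\bar b$ pair. We allow for $10\pm10$ events,
so that $\sigma_M^2=110$.
\end{enumerate}

Finally, we assume an error $\delta P=10^{-4}$ on any partial sum $P$ of the
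$p_i$. This is meant to cover three effects. The first is the error on the $W$
branching fractions, which will be measured with more than $10^8$ $W$ pairs. The
second is the finite $W$ width, which gives relative corrections of order
$\alpha\Gamma_W/m_W\sim2\times10^{-4}$ (single-gluon exchange vanishes because
the $W$ is colourless). The third is the subtraction of $t$-channel $e\nu tb$
production. Its cross section is 0.8~fb for $e^-\bar\nu t\bar b$ at
500~GeV~\cite{Boos} and is smaller at 365~GeV, and an error of 0.1~fb on it is
equivalent to $\delta P=10^{-4}$. We check below that the result depends only
weakly on the assumed $\delta$ and $\delta P$.

\section{Counting top decays}
\label{sec:method}

Consider now any collection of exotic channels with total branching ratio $B$.
Let $q_x$ be the fraction of exotic decays with signature $x$, and $q_{\rm ns}$
the total fraction with a non-standard signature. We measure the difference from
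the SM composition by the total variation distance
\begin{equation}
D=\frac12\sum_x|q_x-p_x|
 =q_{\rm ns}+\sum_{i:\,q_i>p_i}(q_i-p_i),\qquad 0\le D\le1 ,
\label{eq:D}
\end{equation}
where $i$ runs over the standard signatures. To first order in $B$, the signal
consists of $2NB$ \emph{mixed} events, with one standard and one exotic decay.

\subsection{Definition of the estimator and limits}
\label{sec:T}

Choose a subset $S$ of the five standard signatures and let
$P=\sum_{i\in S}p_i$. Define $f_i=1-P$ for $i\in S$ and $f_i=-P$ otherwise, so
that $\sum_ip_if_i=0$. We look for event weights whose average over mixed events
is $f_i$ when the exotic decay has signature $i$. The weights must compensate for
the missing entries $i=j$ in Eq.~(\ref{eq:law}).\footnote{In statistics, a
product law with the diagonal removed is known as a quasi-independence
model~\cite{Goodman}.} Let
\begin{equation}
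\omega_i=\frac{p_i}{1-2p_i},\qquad
\bar v=\frac{\sum_i\omega_if_i}{1+\sum_i\omega_i},\qquad
v_i=\frac{f_i-\bar v}{1-2p_i},
\label{eq:v}
\end{equation}
and give an event $\{i,j\}$ of the sample $E$ the weight $w_{ij}=v_i+v_j$. Since
$\sum_ip_iv_i=\sum_i\omega_i(f_i-\bar v)=\bar v$, we obtain the required property,
\begin{equation}
\sum_{j\neq i}p_j\,w_{ij}=(1-2p_i)\,v_i+\bar v=f_i .
\label{eq:key}
\end{equation}
Multiplying Eq.~(\ref{eq:key}) by $p_i$, or by $2p_iv_i$, and summing over $i$
gives the first two SM moments:
\begin{equation}
\sum_{i\neq j}p_ip_j\,w_{ij}=0,\qquad
\sum_{i\neq j}p_ip_j\,w_{ij}^2=2V,\qquad
V=\sum_i\omega_if_i^2-\frac{\big(\sum_i\omega_if_i\big)^2}{1+\sum_i\omega_i}.
\label{eq:V}
\end{equation}
The mean vanishes for any $N$. The $t\bar t$ cross section is therefore needed
only to normalize the limit, and anomalous production couplings cannot fake or
hide a signal.

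Replacing $S$ by its complement reverses the sign of $w_{ij}$. Up to this
operation, permutations of the leptons and $u\leftrightarrow c$, there are five
non-trivial choices of $S$. They are listed in Table~\ref{tab:w}, which shows that
$|w_{ij}|<2.4$ in all cases.

\begin{table}[htbp]
\centering
\begin{tabular}{lcccccc}
\hline
 & & \multicolumn{2}{c}{$v_i$ for $e,\mu,\tau$} & \multicolumn{2}{c}{$v_i$ for $u,c$} & \\
$S$ & $P$ & $i\in S$ & $i\notin S$ & $i\in S$ & $i\notin S$ & $V$\\
\hline
$\{e\}$     & 0.108 & 1.186 & $-0.090$ & --    & $-0.217$ & 0.132\\
$\{e,\mu\}$ & 0.216 & 1.096 & $-0.179$ & --    & $-0.433$ & 0.253\\
$\{c\}$     & 0.338 & --    & $-0.503$ & 1.868 & $-1.218$ & 0.612\\
$\{c,e\}$   & 0.446 & 0.683 & $-0.593$ & 1.652 & $-1.435$ & 0.624\\
$\{u,c\}$   & 0.676 & --    & $-1.007$ & 0.650 & --       & 0.363\\
\hline
\end{tabular}
\caption{Weights and variance factors from Eqs.~(\ref{eq:p}), (\ref{eq:v}) and
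(\ref{eq:V}).}
\label{tab:w}
\end{table}

To cover the non-standard signatures, we give weight 1 to the events in $O$ and
weight 14 to those in $M$. Our estimator $T$ is the sum of the weights of all
events, minus its SM expectation. Neglecting $\kappa$ for the moment, the average
weight of a mixed event is obtained as follows.
\begin{itemize}
\item If the exotic decay has the standard signature $i$, the average is $f_i$,
by Eq.~(\ref{eq:key}).
\item If it has even $n_b$, the event falls in $O$ and has weight 1.
\item Otherwise it has odd $n_b$ and at least two other odd counts. With exactly
two, the event falls in $M$ whenever the standard top supplies a third, which has
probability at least $2p_e=0.216$. With three or four, it falls in $M$ with
probability at least $p_u>0.216$. The average weight is then at least
$0.216\times14-0.784\times2.4>1$.
\end{itemize}
These cases exhaust the 32 signatures. Writing $q_S=\sum_{i\in S}q_i$, the average
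over all mixed events is at least
$q_{\rm ns}+\sum_iq_if_i=q_{\rm ns}+q_S-P(1-q_{\rm ns})$. Hence
\begin{equation}
\langle T\rangle\ \ge\ 2NB\,m,\qquad m=q_{\rm ns}+q_S-P .
\label{eq:response}
\end{equation}
This is the lower bound on the response that Eq.~(\ref{eq:eta}) lacks. By
Eq.~(\ref{eq:D}), the choice $S=\{i:q_i>p_i\}$ gives $m=D$. The terms of order
$\kappa$ and $B^2$ omitted in Eq.~(\ref{eq:response}) weaken any limit below
0.5\% by a few per cent of its value at most.\footnote{With probability $\kappa'$
the standard top has even $n_b$. The mixed event then has weight 1, unless the
exotic decay also has even $n_b$, when the weight exceeds $-2.4$. The subtracted
SM expectation is $2\kappa'$ per pair. Altogether $m$ decreases by at most
$\kappa'(1+m+3.4\,q_{\rm ns})$. Next, $\langle T\rangle$ is exactly quadratic in
$B(q-p)$, which is $BD$ times a difference of two probability distributions. All
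weights lie in $[-2.4,14]$, so the quadratic term is at most $33N(BD)^2$ in
magnitude. Giving the lowest weight to all doubly exotic events also shows that
$\langle T\rangle\ge2NB[(1-B)m-1.2B]$. Together these two bounds leave no second
allowed region below $B\simeq0.13$, the present limit from the top
width~\cite{CMS}.}

With the backgrounds of Section~\ref{sec:events}, the SM variance of $T$ is
\begin{equation}
\sigma_T^2=2NV+\sum_{k=1,2}N_k\langle w^2\rangle_k
+\delta^2\sum_{k=1,2}N_k^2\langle w\rangle_k^2
+(2N\delta P)^2+\sigma_O^2+14^2\sigma_M^2 .
\label{eq:sigma}
\end{equation}
Here $\langle w^r\rangle_1=\frac12\sum_{i=u,c}\sum_{j\neq i}p_jw_{ij}^r$ and
$\langle w^r\rangle_2=\frac12(w_{ue}^r+w_{ce}^r)$. The last three terms add up to
$1.62\times10^5$. The samples that dominate the variance are large, so we treat
$T$ as Gaussian and neglect the contribution of the signal to $\sigma_T$.

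A model is excluded at 95\% C.L.\ if the observed $T$ lies more than
$1.645\,\sigma_T$ below its prediction. The set $S$ is fixed by the model under
test and not by the data, so there is no trials factor. For data that agree with
the SM, the expected limit is
\begin{equation}
B\,(q_{\rm ns}+q_S-P)<\Delta_S,\qquad \Delta_S=\frac{1.645\,\sigma_T}{2N}.
\label{eq:Delta}
\end{equation}
The values of $\Delta_S$ are given in Table~\ref{tab:lim}. For empty $S$ only the
samples $O$ and $M$ contribute, and $\Delta_S=1.9\times10^{-4}$. Taking the
largest value, we arrive at our main result: for any collection of exotic decays,
\begin{equation}
\boxed{\ {\rm BR}^t_{\rm exo}\times D<9\times10^{-4}\quad(95\%\ {\rm C.L.})\ }
\label{eq:main}
\end{equation}
The limit on ${\rm BR}^t_{\rm exo}$ is below 0.5\% whenever $D\gtrsim0.18$.

\begin{table}[htbp]
\centering
\begin{tabular}{lcccccc}
\hline
 & \multicolumn{4}{c}{variance $[10^5]$} & \multicolumn{2}{c}{limit $[10^{-4}]$}\\
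$S$ & first term & second term & third term & total & $\Delta_S$ & $\Delta_S^{\rm min}$\\
\hline
$\{e\}$     & 3.44  & 0.30 & 0.27 & 5.6  & 4.7 & 3.2\\
$\{e,\mu\}$ & 6.58  & 0.43 & 0.50 & 9.1  & 6.0 & 4.2\\
$\{c\}$     & 15.92 & 1.20 & 0.25 & 19.0 & 8.7 & 4.8\\
$\{c,e\}$   & 16.21 & 1.26 & 0.13 & 19.2 & 8.8 & 5.1\\
$\{u,c\}$   & 9.44  & 0.60 & 0.99 & 12.6 & 7.1 & 4.8\\
\hline
\end{tabular}
\caption{The terms of Eq.~(\ref{eq:sigma}), the expected limit $\Delta_S$, and
the best limit $\Delta_S^{\rm min}$ available to any method,
Eq.~(\ref{eq:floor}). The lepton flavours in $S$ are those for which the
single-$W$ background has the largest effect.}
\label{tab:lim}
\end{table}

Eq.~(\ref{eq:Delta}) also gives limits on $B$ itself for whole classes of decays.
\begin{enumerate}
\item \emph{Any single channel.} Suppose all exotic decays have the same
signature. If it is $u$ or $c$, we take $S$ to be that signature, so that
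$m=0.662$ and
\begin{equation}
B<1.3\times10^{-3}.
\label{eq:single}
\end{equation}
If it is $e$, $\mu$ or $\tau$, as in example $i)$, then $m=0.892$ and
$B<5.3\times10^{-4}$. For the other 27 signatures, empty $S$ gives
$B<1.9\times10^{-4}$. Thus Eq.~(\ref{eq:single}) holds for every channel of
definite flavour content.

\item \emph{All decays with an even number of $b$ quarks}, including none. This
class contains example $iii)$, and example $ii)$ for flavour-conserving or
invisible $Z'$ decays. Using the sample $O$ alone, the summed branching ratio
obeys
\begin{equation}
B<\frac{1.645\,\sigma_O}{2N}=1.7\times10^{-4}.
\label{eq:even}
\end{equation}

\item \emph{All decays without prompt charged leptons.} This class contains
example $iv)$, with any number and flavour of jets, and allows photons and
invisible particles as well. Since $q_e=q_\mu=q_\tau=0$, the choice $S=\{u,c\}$
gives $m=0.324$ for every mixture, and
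\begin{equation}
B<2.2\times10^{-3}.
\label{eq:had}
\end{equation}
\end{enumerate}

These results are limited mainly by the number of top pairs. If both $\delta$ and
$\delta P$ are tripled, the constant in Eq.~(\ref{eq:main}) becomes
$1.0\times10^{-3}$. It takes the same value if $N$ is reduced to $10^6$ at fixed
backgrounds. Doubling the single-$W$ cross section raises it by 2\%.

\subsection{Best possible sensitivity}
\label{sec:floor}

Since $T$ ignores all momenta, one may ask how much a full event reconstruction
could add. It can help for a particular model, but we now show that it cannot
substantially improve a limit that must hold for all exotic kinematics.

Fix a set $S$ and a value $0<D\le1-P$, and define an exotic decay as follows.
With probability $D/(1-P)$, its final state is distributed like that of a SM decay
with signature in $S$, including the spin dependence. Otherwise it is distributed
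like an unrestricted SM decay. The distance (\ref{eq:D}) of this decay from the SM
is exactly $D$. We keep the total width fixed, so the argument concerns analyses
that do not rely on the SM prediction for $\Gamma_t$. That prediction is tested
only at the per-cent level.

Each top now has a signature in $S$ with probability $P+BD$ instead of $P$. Once
it is known which tops have a signature in $S$, all other properties of the events
have the same distribution as in the SM. Grant the analysis this knowledge,
together with perfect resolution and no background, which can only increase its
power. If $n$ of the $2N$ tops have a signature in $S$, the likelihood ratio of
the whole data set is
\begin{equation}
\frac{L(B)}{L(0)}=\Big(1+\frac{BD}{P}\Big)^{n}\Big(1-\frac{BD}{1-P}\Big)^{2N-n}.
\end{equation}
It increases with $n$, so by the Neyman--Pearson lemma~\cite{NP} the most powerful
test is a cut on $n$. This count is binomial, with mean $2N(P+BD)$ and variance
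$2NP(1-P)$ to leading order. The expected 95\% C.L.\ limit on $BD$ therefore
cannot be smaller than
\begin{equation}
\Delta_S^{\rm min}=1.645\,\sqrt{\frac{P(1-P)}{2N}}\,,
\label{eq:floor}
\end{equation}
which is given in the last column of Table~\ref{tab:lim}.

It follows that the factor $D$ in Eq.~(\ref{eq:main}) is unavoidable: no study of
the final states yields a bound on $B$ alone that is valid for all exotic decays.
Moreover, no method can lower the constant below $5.1\times10^{-4}$, so
Eq.~(\ref{eq:main}) is within a factor 1.8 of the optimum.

The case $S=\{u,c\}$ with $D=0.324$ has a simple interpretation. It is the decay
$t\to bX\to bq\bar q'$, where $X$ resembles the $W$ but does not couple to
leptons. This is a decay of type $iv)$, and Eq.~(\ref{eq:floor}) shows that it
cannot be probed below $B=1.5\times10^{-3}$. Hence Eq.~(\ref{eq:had}) is within a
factor 1.5 of the optimum. It also follows that a model-independent reach of
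$10^{-5}$ is impossible with this number of top pairs, even with perfect
resolution.

\subsection{Alternative estimator with electrons and muons only}
\label{sec:emu}

Charm and $\tau$ identification are the most demanding requirements of the method.
They can be dropped for the least favourable of the three classes, that of
Eq.~(\ref{eq:had}), in the setting of Ref.~\cite{CMS}, where $b$-tagging is
perfect and only $WbWb$ backgrounds are present. All events containing a bottom
hadron can then be used.

Let $n_\ell$ be the number of energetic prompt electrons and muons in an event,
and $a\simeq2p_e=0.216$ the probability that a standard top yields one. We define
\begin{equation}
T'=\sum_{\rm events}(2a-n_\ell).
\end{equation}
In the SM $n_\ell$ is binomial, so $T'$ has mean zero and variance $2Na(1-a)$. A
mixed event whose exotic decay yields no such lepton has $\langle n_\ell\rangle=a$.
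Thus $\langle T'\rangle=2NBa$, and
\begin{equation}
B<1.645\left[\frac{1-a}{2Na}+\Big(\frac{\delta a}{a}\Big)^2\right]^{1/2}
=2.1\times10^{-3}
\label{eq:emu}
\end{equation}
for $\delta a=10^{-4}$. The improvement over 0.5\% for this class therefore does
not depend on charm or $\tau$ tagging.

This variant also allows a rough estimate of detector effects. The fast simulation
of Ref.~\cite{Defranchis} includes realistic $b$-tagging and the $q\bar q$, $WW$
and $ZZ$ backgrounds. It finds a lepton acceptance of 99.5\% and a total error of
0.12\% on the $WbWb$ rate, which is 1.4 times the Poisson error. If we scale the
statistical error in Eq.~(\ref{eq:emu}) by this factor and take
$\delta a/a=10^{-3}$, the limit becomes about $3\times10^{-3}$. This figure is only
indicative, since it presumes that mixed events pass the loose selection of
Ref.~\cite{Defranchis} as often as standard ones.

\section{Summary and Outlook}
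\label{sec:con}

We have shown that exotic top decays can be bounded at the FCC-$ee$ by counting
five flavours modulo two. The counts are unaffected by QCD and QED radiation, and
they reject neutral-current backgrounds without kinematic cuts. The response to
any exotic decay has the lower bound (\ref{eq:response}), which leads to the
expected 95\% C.L.\ limit ${\rm BR}^t_{\rm exo}\times D<9\times10^{-4}$.

Compared with the 0.5\% of Ref.~\cite{CMS}, the limit is stronger by a factor of
9 for $t\to bH^+\to b\tau\nu$, of about 30 for $t\to Z'q$ and $t\to\chi\chi q$,
and of 2.3 for an arbitrary mixture of multijet decays. For any single channel the
gain is at least a factor of 3.8. The constant in the general limit is within a
factor 1.8 of the best that any method can reach without kinematic assumptions.

There are two limitations. First, the method is blind to decays with $D=0$, such
as $t\to bW$ accompanied by a flavour-neutral system. The cascade
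$t\to Wb\,c\bar c$ of Ref.~\cite{DFR} is an example. Section~\ref{sec:floor} shows
that such decays can be constrained only by assuming more about their final
states. Second, the limits refer to an ideal detector and to the systematic errors
assumed in Section~\ref{sec:events}. A lost or misidentified particle changes the
signature and lets neutral-current events into the samples. This will affect
Eq.~(\ref{eq:even}) most, and a real analysis will need a loose kinematic
preselection. Quantifying these effects with a detector simulation is the natural
next step.

\appendix
\section{Impact of a charged-Higgs decay on the counting}
\label{sec:BSM}

As an illustration we take the decay $t\to bH^+$, $H^+\to\tau^+\nu$, which was
simulated in Ref.~\cite{CMS} for $m_{H^+}=101$~GeV. Its signature is $\tau$ for
any $H^+$ mass, so we choose $S=\{\tau\}$. Table~\ref{tab:H} gives the weights
that follow from Eq.~(\ref{eq:v}), and the fractions of SM and mixed events that
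receive each of them.

\begin{table}[htbp]
\centering
\begin{tabular}{lccc}
\hline
pair $\{i,j\}$ & weight & SM fraction & mixed fraction\\
\hline
$\tau u,\ \tau c$             & $+0.969$ & 0.146 & 0.676\\
$\tau e,\ \tau\mu$            & $+1.096$ & 0.047 & 0.216\\
$eu,\ ec,\ \mu u,\ \mu c$     & $-0.306$ & 0.292 & 0\\
$e\mu$                        & $-0.179$ & 0.023 & 0\\
$uc$                          & $-0.433$ & 0.228 & 0\\
$i=j$ (discarded)             & 0        & 0.263 & 0.108\\
\hline
average weight                &          & 0     & 0.892\\
\hline
\end{tabular}
\caption{Event weights for $S=\{\tau\}$, and their distribution in SM events and
in events with one decay $t\to bH^+\to b\tau\nu$.}
\label{tab:H}
\end{table}

A branching ratio of 0.5\% would produce $1.3\times10^4$ mixed events and shift
$T$ by $1.16\times10^4$. Since $\sigma_T\le750$, this is an effect of 15 standard
deviations. The same events would hardly change the fraction in
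Eq.~(\ref{eq:eta}), because nearly all of them lie inside the top mass window.

If the $H^+$ decays to both $\tau\nu$ and $c\bar s$, in unknown proportions, we
choose $S=\{c,\tau\}$ instead. Then $q_S=1$ and $m=0.554$, so that
${\rm BR}(t\to bH^+)<1.6\times10^{-3}$ for any such mixture. These limits also
hold for $m_{H^+}\simeq m_W$, where invariant masses do not separate the signal
from the standard decay.

\end{document}
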